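\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\eqd}{\stackrel{D}{=}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\skal}[2]{\langle #1,#2\rangle}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\bfnull}{\mathbf{0}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfdelta}{\boldsymbol{\delta}}
\newcommand{\bfmu}{\boldsymbol{\mu}}
\newcommand{\bfpi}{\boldsymbol{\pi}}
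\newcommand{\bftheta}{\boldsymbol{\theta}}
\newcommand{\tr}{\diamond}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Existence of Weak Subordination\\ for Multivariate L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak subordination, introduced by Buchmann, Lu and Madan, associates a L\'evy process $(T,X\odot T)$ with a multivariate subordinator $T$ and a L\'evy process $X$ whose components may be dependent. We give a short proof of their existence theorem, including the semi-strong realisation and the criterion for finite variation. The necessary estimates are obtained one coordinate at a time from univariate characteristic functions, so the dependence within $X$ never enters. The semi-strong realisation then follows by conditioning. No decomposition of $X$ and no point process is used.
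\end{abstract}

\section{Introduction}\label{secintro}

Running a L\'evy process on a random clock is a standard way of building new models from old ones. A familiar example from finance is the variance-gamma process of~\cite{MaSe90}, a Brownian motion on a gamma clock. With several assets, it is natural to give each of them its own clock, as in~\cite{Se08}.

Given an $n$-dimensional L\'evy process $X$ and an independent $n$-dimensional subordinator $T$, this leads to the process $(X_1(T_1(t)),\dots,X_n(T_n(t)))$, $t\ge0$. It is known to be a L\'evy process when
\begin{itemize}
\item all components of $T$ coincide (see~\cite{Sa99}, his Theorem~30.1), or
\item $X$ splits into independent blocks, each run on a single clock (see~\cite{BPS01}, their Theorem~3.3).
\end{itemize}
In general, the L\'evy property is lost. Buchmann, Lu and Madan~\cite{BLM19} therefore defined a substitute, the weakly subordinated process $X\odot T$, by prescribing the triplet of the pair $(T,X\odot T)$. It agrees in law with the time-changed process in both cases above~\cite{BL21,BLM19}, and the theory is also presented in the thesis~\cite{Lu18}. The definition rests on an existence theorem (see~\cite{BLM19}, their Theorem~2.1): the prescribed triplet is admissible, the process can be realised alongside a given $T$, and it has finite variation under a moment condition.

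The only proof of this theorem known to us is the original one, which has three stages. First, the triplet of $X(\bft)=(X_1(t_1),\dots,X_n(t_n))$ is computed (their Proposition~2.1). Second, truncated moments of $X(\bft)$ are bounded by splitting it into a compound Poisson part and a part with bounded jumps, and by dominating the L\'evy measures over all orderings of $t_1,\dots,t_n$ (their Lemma~5.1). Third, the jumps of $T$ are marked at random and summed by the L\'evy--It\^o decomposition. The results on cone-parameter semigroups in~\cite{PS03} offer no direct shortcut, since the laws of $X(\bft)$ need not form a convolution semigroup in~$\bft$.

Here we prove the full theorem from two observations. The first is that the truncated moments are controlled by sums of expectations, each involving a single coordinate. A single coordinate of $X(\bft)$ is a real L\'evy process at an ordinary time, and its characteristic function gives the required bound at once. This removes the first stage and reduces the second to a few lines. The second observation is that a process with the correct joint law can be attached to the given $T$ by conditioning. This replaces the third stage.

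The tools themselves are not new. The bounds in Lemma~\ref{lembounds} below appear in~\cite{BLM19}, following~\cite{Sa99} (his Lemma~30.3) and, for independent blocks, \cite{BPS01}. From these sources we keep the comparison of a truncated mean with a characteristic function, and the use of the Cauchy--Schwarz inequality for finite variation. Averaging a characteristic function near the origin is the classical proof of the truncation inequality, and the conditioning step is the usual transfer argument (see~\cite{Ka02}, his Lemma~5.1 and Theorem~6.10). Our contribution is to show that these tools suffice, however the components of $X$ depend on each other.

Section~\ref{secmain} fixes notation and states the theorem. The proof is in Section~\ref{secproofs}.

\section{Main Results}\label{secmain}

We use the notation of~\cite{BLM19}. Vectors are rows, $\bfe_1,\dots,\bfe_n$ is the standard basis of $\RR^n$, and $\|\bfx\|_\Sigma^2:=\bfx\Sigma\bfx'$ for a matrix $\Sigma$. In every dimension, $\skal\cdot\cdot$ and $\|\cdot\|$ are the Euclidean product and norm, $\DD$ is the closed unit ball, and $A_*:=A\setminus\{\bfnull\}$. We write $\eins_A$ for the indicator of $A$ and $\bfdelta_\bfx$ for the unit mass at $\bfx$.

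\medskip\noindent{\bf L\'evy processes.}
All sample paths are taken to be c\`adl\`ag. A \emph{triplet} $(\bfmu,\Sigma,\XXX)$ consists of a vector $\bfmu\in\RR^n$, a symmetric nonnegative definite matrix $\Sigma$, and a L\'evy measure $\XXX$, that is, a Borel measure on $\RR^n_*$ which integrates $1\wedge\|\bfx\|^2$. We write $X\sim L^n(\bfmu,\Sigma,\XXX)$ if $X$ is a L\'evy process with $\EE\exp\{\rmi\skal\bftheta{X(t)}\}=\exp\{t\Psi_X(\bftheta)\}$, where
\begin{equation}\label{LK}
\Psi_X(\bftheta)=\rmi\skal\bfmu\bftheta-\frac12\|\bftheta\|^2_\Sigma+\int_{\RR^n_*}\big(e^{\rmi\skal\bftheta\bfx}-1-\rmi\skal\bftheta\bfx\eins_\DD(\bfx)\big)\,\XXX(\rmd\bfx)\,.
\end{equation}
The exponent $\Psi_X$ is continuous and $\Re\Psi_X\le0$. Every triplet belongs to a L\'evy process, and the exponent determines its finite-dimensional distributions (see~\cite{Sa99}, his Theorems~7.10 and~8.1 and Corollary~11.6).

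The paths of $X$ have locally finite variation if and only if $\Sigma=0$ and $\int_{\DD_*}\|\bfx\|\,\XXX(\rmd\bfx)<\infty$ (see~\cite{Sa99}, his Theorem~21.9). We then call $X$ an $FV^n$-process, with \emph{drift} $\bfmu-\int_{\DD_*}\bfx\,\XXX(\rmd\bfx)$. A subordinator $T\sim S^n(\bfd,\TTT)$ is a L\'evy process with nondecreasing components, drift $\bfd\in[0,\infty)^n$ and L\'evy measure $\TTT$ on $[0,\infty)^n_*$. Thus,
\begin{equation}\label{subord}
\int(1\wedge\|\bft\|)\,\TTT(\rmd\bft)<\infty\,,\qquad
\Psi_T(\bftheta)=\rmi\skal\bfd\bftheta+\int\big(e^{\rmi\skal\bftheta\bft}-1\big)\,\TTT(\rmd\bft)\,.
\end{equation}
Integrals against $\TTT$ are over $[0,\infty)^n_*$ unless stated otherwise.

\medskip\noindent{\bf Multivariate time parameter.}
Fix $X\sim L^n(\bfmu,\Sigma,\XXX)$ and $T\sim S^n(\bfd,\TTT)$. For $\bft\in[0,\infty)^n$, put $X(\bft):=(X_1(t_1),\dots,X_n(t_n))$.

Arrange the components of $\bfd$ as $d_{(1)}\le\dots\le d_{(n)}$, and put $\Delta_k:=d_{(k)}-d_{(k-1)}$ with $d_{(0)}:=0$. Let $\bfpi_k:\RR^n\to\RR^n$ set to zero the coordinates outside $J_k:=\{(k),\dots,(n)\}$. Define
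\begin{align*}
\bfd\tr\bfmu&:=(d_1\mu_1,\dots,d_n\mu_n)\,,&
(\bfd\tr\Sigma)_{ij}&:=(d_i\wedge d_j)\,\Sigma_{ij}\,,\\
\bfd\tr\XXX&:=\sum_{k=1}^n\Delta_k\,(\XXX\circ\bfpi_k^{-1})\big|_{\RR^n_*}\,,&
\bfc&:=\sum_{k=2}^n\Delta_k\int_{\DD^C}\bfpi_k(\bfx)\eins_\DD(\bfpi_k(\bfx))\,\XXX(\rmd\bfx)\,.
\end{align*}

\medskip\noindent{\bf Weak subordination.}
The following is Definition~2.1 of~\cite{BLM19}.

\begin{definition}\label{defweak}
Put $\bfm:=(\bfm_1,\bfm_2)$ and
\begin{align}
\bfm_1&:=\bfd+\int\bft\,\PP\big((\bft,X(\bft))\in\DD\big)\,\TTT(\rmd\bft)\,,\label{m1}\\
\bfm_2&:=\bfc+\bfd\tr\bfmu+\int\EE\big[X(\bft)\,\eins_\DD(\bft,X(\bft))\big]\,\TTT(\rmd\bft)\,,\label{m2}\\
\Theta&:=\begin{pmatrix}0&0\\0&\bfd\tr\Sigma\end{pmatrix},\label{Theta}\\
\ZZZ(\rmd\bft,\rmd\bfx)&:=\big(\bfdelta_\bfnull\otimes(\bfd\tr\XXX)\big)(\rmd\bft,\rmd\bfx)+\eins_{[0,\infty)^n_*}(\bft)\,\PP(X(\bft)\in\rmd\bfx)\,\TTT(\rmd\bft)\,.\label{Z}
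\end{align}
A process $Z=(Z_1,Z_2)\sim L^{2n}(\bfm,\Theta,\ZZZ)$ is said to be $T$ subordinating $X$ in the \emph{weak sense}, written $Z\eqd(T,X\odot T)$. If, moreover, $Z_1$ is indistinguishable from $T$, we speak of the \emph{semi-strong sense}.
\end{definition}

\begin{theorem}[Buchmann, Lu and Madan]\label{thmexist}
Let $X\sim L^n(\bfmu,\Sigma,\XXX)$ and $T\sim S^n(\bfd,\TTT)$.
\begin{enumerate}
\item[(i)] Formulae \eqref{m1}--\eqref{Z} define a triplet, so that a L\'evy process $Z\sim L^{2n}(\bfm,\Theta,\ZZZ)$ exists.
\item[(ii)] The probability space of $T$ can be augmented to carry an $n$-dimensional L\'evy process $Y$ for which $(T,Y)$ is $T$ subordinating $X$ in the semi-strong sense.
\item[(iii)] If $\bfd=\bfnull$ and $\int_{[0,1]^n_*}\|\bft\|^{1/2}\,\TTT(\rmd\bft)<\infty$, then $Z$ is an $FV^{2n}$-process with zero drift.
\end{enumerate}
\end{theorem}

\begin{remark}
Our proof uses the laws of $X(\bft)$ only through their measurability in $\bft$ and their univariate marginals. Hence the theorem remains true if, in \eqref{m1}, \eqref{m2} and \eqref{Z}, the law of $X(\bft)$ is replaced by any Markov kernel $Q(\bft,\rmd\bfx)$ whose $k$th marginal is the law of $X_k(t_k)$, $1\le k\le n$. The measures $Q(\bft,\cdot)$ need not be infinitely divisible.
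\end{remark}

\begin{remark}
The triplet determines the law of $(T,Y)$ on path space. The pair constructed below therefore has the same law as the pair obtained in~\cite{BLM19} by marking the jumps of $T$, and in particular the same joint jump structure.
\end{remark}

\section{Proofs}\label{secproofs}

Throughout, we write $W(\bft):=(\bft,X(\bft))\in\RR^{2n}$ for $\bft\in[0,\infty)^n$.

\subsection{Truncated Moments}

\begin{lemma}\label{lembounds}
There is a finite constant $C$ such that, for all $\bft\in[0,\infty)^n$,
\[
\EE\big[1\wedge\|W(\bft)\|^2\big]\le C(1\wedge\|\bft\|)\,,\qquad
\big\|\EE\big[W(\bft)\eins_\DD(W(\bft))\big]\big\|\le C(1\wedge\|\bft\|)\,.
\]
\end{lemma}

\noindent{\bf Proof.}
For $\bfz\in\RR^{2n}$ and $1\le j\le 2n$, we have
\begin{equation}\label{pointwise}
1\wedge\|\bfz\|^2\le8\sum_{l=1}^{2n}\int_0^1(1-\cos uz_l)\,\rmd u\,,\qquad
|z_j\eins_\DD(\bfz)-\sin z_j|\le1\wedge\|\bfz\|^2\,.
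\end{equation}
Indeed, for $x\ne0$, the integral $\int_0^1(1-\cos ux)\,\rmd u=1-(\sin x)/x$ is at least $x^2/6-x^4/120\ge x^2/8$ if $|x|\le2$, and at least $1/2$ otherwise. As $1\wedge\|\bfz\|^2\le\sum_l(1\wedge z_l^2)$, the first inequality follows. For the second, use $|z_j-\sin z_j|\le|z_j|^3/6$ on $\DD$, and $|\sin z_j|\le1$ off $\DD$.

Fix $\bft$ and write $W(\bft)=W=(W_1,\dots,W_{2n})$. For $1\le k\le n$, the coordinates $W_k=t_k$ and $W_{n+k}=X_k(t_k)$ have characteristic functions $u\mapsto\exp\{\rmi ut_k\}$ and $u\mapsto\exp\{t_k\Psi_X(u\bfe_k)\}$. Let $M\ge1$ be an upper bound for $|\Psi_X|$ on $\DD$. Since $|e^\zeta-1|\le|\zeta|$ for $\Re\zeta\le0$,
\begin{equation}\label{cf}
\big|\EE[e^{\rmi uW_j}]-1\big|\le M\|\bft\|\,,\qquad 0\le u\le1\,,\quad 1\le j\le2n\,.
\end{equation}
The real part of \eqref{cf} and the first inequality in \eqref{pointwise} give
\[
\EE[1\wedge\|W\|^2]\le8\sum_{l=1}^{2n}\int_0^1\EE[1-\cos uW_l]\,\rmd u\le16nM\|\bft\|\,.
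\]
The imaginary part of \eqref{cf} at $u=1$ and the second inequality in \eqref{pointwise} then give
\[
\big|\EE[W_j\eins_\DD(W)]\big|\le\big|\EE[\sin W_j]\big|+\EE[1\wedge\|W\|^2]\le(16n+1)M\|\bft\|\,.
\]
Both quantities in the lemma are also at most $1$, so we may take $C:=2n(16n+1)M$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thmexist}}

\noindent{\bf Proof of Part (i).}
By right-continuity of the paths of $X$, the map $(\bft,\omega)\mapsto W(\bft)(\omega)$ is jointly measurable. The second summand $\ZZZ_0$ in \eqref{Z} is the image of $\TTT\otimes\PP$ under this map, and so is a Borel measure on $\RR^{2n}_*$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int f\,\rmd\ZZZ_0=\int\EE[f(W(\bft))]\,\TTT(\rmd\bft)
\end{equation}
for every Borel function $f$ that is nonnegative or $\ZZZ_0$-integrable. Moreover, \eqref{m1} and \eqref{m2} combine to
\begin{equation}\label{m}
\bfm=(\bfd,\,\bfc+\bfd\tr\bfmu)+\int\EE\big[W(\bft)\eins_\DD(W(\bft))\big]\,\TTT(\rmd\bft)\,.
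\end{equation}
As $1\wedge\|\bft\|$ is $\TTT$-integrable, the first bound of Lemma~\ref{lembounds} and \eqref{fubini} show that $\ZZZ_0$ is a L\'evy measure, and the second bound shows that the integral in \eqref{m} converges absolutely.

It remains to check the terms involving $\bfd$. The vector $\bfc$ is finite because $\XXX(\DD^C)<\infty$, and $\bfd\tr\XXX$ is a L\'evy measure because $\|\bfpi_k(\bfx)\|\le\|\bfx\|$. Finally, $d_i\wedge d_j=\sum_k\Delta_k\eins_{J_k}(i)\eins_{J_k}(j)$, so the symmetric matrix $\bfd\tr\Sigma$ satisfies $\|\bftheta\|^2_{\bfd\tr\Sigma}=\sum_k\Delta_k\|\bfpi_k(\bftheta)\|^2_\Sigma\ge0$. Hence $(\bfm,\Theta,\ZZZ)$ is a triplet.\hfill$\Box$

\medskip\noindent{\bf Proof of Part (ii).}
Take $Z=(Z_1,Z_2)$ from Part (i), on any probability space, and evaluate its exponent at $(\bftheta,\bfnull)$, $\bftheta\in\RR^n$. Neither $\Theta$ nor the first summand in \eqref{Z} contributes. Thus, by \eqref{LK} and \eqref{fubini},
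\[
\Psi_{Z_1}(\bftheta)=\rmi\skal{\bfm_1}\bftheta+\int\Big(e^{\rmi\skal\bftheta\bft}-1-\rmi\skal\bftheta\bft\,\PP(W(\bft)\in\DD)\Big)\,\TTT(\rmd\bft)=\Psi_T(\bftheta)\,,
\]
where the last step uses \eqref{m1} and \eqref{subord}.

Let $E$ be the Skorokhod space of c\`adl\`ag paths $[0,\infty)\to\RR^n$. It is Polish, and its Borel $\sigma$-field is generated by the evaluations (see~\cite{Ka02}, his Theorem~A2.2). So $Z_1$ and $T$ have the same law $\nu$ on $E$. A random element of a Polish space has a regular conditional distribution given any other random element (see~\cite{Ka02}, his Theorem~6.3). Hence the law of $(Z_1,Z_2)$ is $\nu(\rmd f)K(f,\rmd g)$ for some Markov kernel $K$ from $E$ to $E$.

Let $(\Omega,\mathcal F,\PP)$ be the space carrying $T$. On $\Omega\times E$, define
\[
\widetilde\PP(\rmd\omega,\rmd g):=\PP(\rmd\omega)\,K(T(\omega),\rmd g)\,,\qquad Y(\omega,g):=g\,.
\]
The first marginal of $\widetilde\PP$ is $\PP$, so this is an augmentation of the original space. Under $\widetilde\PP$, the pair $(T,Y)$ has law $\nu(\rmd f)K(f,\rmd g)$, which is the law of $Z$. Therefore $(T,Y)\sim L^{2n}(\bfm,\Theta,\ZZZ)$. In particular, $Y$ is a L\'evy process, and the first component of the pair is $T$ itself.\hfill$\Box$

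\medskip\noindent{\bf Proof of Part (iii).}
If $\bfd=\bfnull$, then $\Theta=0$, $\bfc=\bfnull$ and $\ZZZ=\ZZZ_0$. By \eqref{fubini}, the Cauchy--Schwarz inequality and Lemma~\ref{lembounds},
\begin{align*}
\int(1\wedge\|\bfz\|)\,\ZZZ(\rmd\bfz)&\le\int\big(\EE[1\wedge\|W(\bft)\|^2]\big)^{1/2}\,\TTT(\rmd\bft)\\
&\le C^{1/2}\Big(\int_{[0,1]^n_*}\|\bft\|^{1/2}\,\TTT(\rmd\bft)+\TTT(\DD^C)\Big)<\infty\,.
\end{align*}
So $Z$ is an $FV^{2n}$-process, and \eqref{fubini} applies to each coordinate of $\bfz\eins_\DD(\bfz)$. Together with \eqref{m}, this gives $\int_{\DD_*}\bfz\,\ZZZ(\rmd\bfz)=\bfm$, so the drift of $Z$ is zero.\hfill$\Box$

\end{document}
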